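\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\newtheorem{questionintro}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\RG}{R\Gamma}
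\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Db}{D^b}

\begin{document}

\title[Noether--Lefschetz general K3 surfaces over $\Q$]{Noether--Lefschetz general K3 surfaces over $\Q$\\ beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that polarized K3 surfaces over $\Q$ of geometric Picard rank one are Zariski dense in moduli in every even degree $d\le 42$, and in degrees $52$ and $70$. Auel and Scheible obtained this for $d\le 8$. We apply Hilbert irreducibility to dominant families with a rational base over $\Q$. In degree $32$ the family comes from bundles on curves of genus $5$, and in degrees $52$ and $70$ from the ten points attached to a $3\times4\times5$ tensor.
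\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK_d$ be the moduli space of primitively polarized K3 surfaces of even degree $d$. It is a geometrically irreducible variety of dimension $19$ over $\Q$. A member is \emph{Noether--Lefschetz general} if it has geometric Picard rank one. The remaining members fill countably many divisors, which could conceivably contain every rational point.

\begin{questionintro}\label{question}
For which $d$ are the Noether--Lefschetz general K3 surfaces defined over $\Q$ Zariski dense in $\KK_d$?
\end{questionintro}

Ellenberg \cite{Ell} found such surfaces over number fields in all degrees, and Terasoma \cite{Ter} found them over $\Q$ in degrees $4$, $6$ and $8$. The first explicit examples are due to van Luijk \cite{vL} in degree $4$ and to Elsenhans and Jahnel \cite{EJ} in degree $2$. Building on their methods, Auel and Scheible \cite{AS} proved density for $d\le 8$, and left even existence open for $d>8$. De Vries \cite{dV} has since given examples of degree $10$. In the other direction, $\KK_d$ is of general type for $d>122$ by Gritsenko, Hulek, and Sankaran \cite{GHS}, so density in that range would contradict the Bombieri--Lang conjecture. Our main result is the following.

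\begin{theoremintro}\label{thm:dense}
Let $d$ be even, with $2\le d\le 42$ or $d\in\{52,70\}$. Then the polarized K3 surfaces of degree $d$ over $\Q$ with geometric Picard rank one are Zariski dense in $\KK_d$.
\end{theoremintro}

Instead of reducing modulo primes, we use the specialization method of Terasoma, Serre \cite{Serre}, and Andr\'e \cite{And}. It reduces Theorem~\ref{thm:dense} to a geometric statement, whose proof occupies most of the paper.

\begin{theoremintro}\label{thm:family}
For $d$ as in Theorem~\ref{thm:dense}, there is a polarized K3 surface over a field $K=\Q(t_1,\dots,t_N)$ whose moduli point is the generic point of $\KK_d$. In particular, $\KK_d$ is unirational over $\Q$.
\end{theoremintro}

Over $\C$, unirationality is due to Mukai for $10\le d\le 24$ and $d=30,34,38$ \cite{Mu88,Mu92,Mu96,Mu06,Mu16}, to Nuer \cite{Nuer} for $d=26$, to Farkas and Verra \cite{FV} for $d=42$, and to Meng \cite{Meng15,Meng21} for $d=28,40$. We treat these degrees over $\Q$ in Sections~\ref{sec:known} and~\ref{sec:28}.

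In degree $32$, we recover the K3 surface from a rank two bundle on a curve of genus $5$, see Section~\ref{sec:32}. This is a twisted analogue of Mukai's reconstruction in degree $20$ \cite{Mu96}. It uses Brill--Noether loci of the kind introduced in \cite{MuBN}, and an elementary form of the estimates of Feyzbakhsh \cite{Fey}. We understand that Mukai has announced the unirationality of $\KK_{32}$ over $\C$, but we know of no published proof. In degree $36$, we show that the family proposed by Kanemitsu and Mukai \cite{KM} dominates $\KK_{36}$, see Section~\ref{sec:36}.

In degree $52$, unirationality appears to be new even over $\C$. A $3\times 5$ matrix of linear forms on $\P^3$ drops rank at ten points. We show that the general K3 surface of degree $52$ is birational to a component of the variety of such matrices whose ten points give a Waring decomposition of a fixed quartic form. The same argument, with the factors of the tensor permuted, handles degree $70$, see Section~\ref{sec:52}. The model for both is Mukai's description of degree $38$ by decompositions of a plane sextic \cite{Mu92}. We deduce Theorem~\ref{thm:dense} in Section~\ref{sec:density}.

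We do not answer Question~\ref{question} in the other degrees, of which the first is $44$. Also, unlike the method of \cite{AS}, ours does not certify any particular surface.

\section{Prerequisites}\label{sec:prereq}

A polarization of a K3 surface over a field $K$ is an ample line bundle defined over $K$. A complex point of a variety over $\Q$ is \emph{$\Q$-generic} if it lies over the generic point, that is, if its residue field has maximal transcendence degree. The Noether--Lefschetz divisors are defined over $\overline\Q$, so a $\Q$-generic member $(S,H)$ of $\KK_d$ has $\Pic(S)=\Z H$.

\begin{lemma}\label{lem:descent}
Let $X$ be a K3 surface over a field $K$ of characteristic zero, and suppose that $\Pic(X_{\overline K})=\Z H$ with $H$ ample. The obstruction $\beta\in\Br(K)$ to defining $H$ over $K$ is killed by $\chi(H)$, by the degree of any zero-cycle on $X$, and by any $j$ such that $jH$ is defined over $K$.
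\end{lemma}

\begin{proof}
The obstruction is additive and pulls back to zero in $\Br(X)$. Up to sign, it is the class of the Severi--Brauer variety $|H|$, which has dimension $\chi(H)-1$.
\end{proof}

Stability always means slope stability. The Mukai vector of a sheaf on a K3 surface is $v=(\rk,c_1,\ch_2+\rk)$, and $\chi((r,c,s),(r',c',s'))=rs'+r's-c\cdot c'$. We use the following results of Mukai \cite{Mu87}. A simple sheaf $F$ has $\chi(F,F)\le2$. Simple sheaves with a given $v$ satisfying $\chi(v,v)=0$ are parametrized by a smooth symplectic surface. If the Picard rank is one and $v$ is primitive, then a simple bundle with $\chi(v,v)=2$ is Gieseker stable \cite[Proposition~3.14]{Mu87}.

The first assertion of the next lemma is familiar from work on the Franchetta conjecture, cf.\ \cite{PSY}.

\begin{lemma}\label{lem:generic}
Let $Y$ be a smooth complex projective variety with $\Pic(Y)=\Z H$, and let $W$ be a bundle generated by a space $\Gamma$ of sections. Suppose that the zero locus $S$ of the generic section is a K3 surface over $K=\C(\Gamma)$. Then $\Pic(S)=\Z H$. A bundle $G$ on $S$ that is stable over $K$ is geometrically a direct sum of Galois conjugate stable bundles with equal multiplicities. This applies if $G$ is globally generated, has determinant $H$, and has no trivial summand.
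\end{lemma}

\begin{proof}
The universal zero locus is a vector bundle over $Y$, which gives the first claim. The second holds because the Harder--Narasimhan filtration, the socle, and each Galois orbit of isotypic summands descend to $K$. In the last case $H^0(G^\vee)=0$. Hence each nonzero torsion free quotient of $G$ has determinant $jH$ with $j\ge1$, and $G$ is stable over $K$.
\end{proof}

\section{Known Models over $\Q$}\label{sec:known}

\begin{proposition}\label{prop:known}
Theorem~\ref{thm:family} holds for $d\le42$ with $d\neq28,32,36$.
\end{proposition}

\begin{proof}
For $d\le8$, take the generic double plane or complete intersection. For $10\le d\le18$ and $d=22,24,34,38$, the general member of $\KK_d$ is the zero locus of a section of a homogeneous bundle on a rational homogeneous space \cite{Mu88,Mu92,Mu06}. For $d=30,40$, it is the zero locus of a section of a sum of universal bundles on a fine moduli space of Kronecker modules \cite{Mu16}, \cite[Theorem~1.1]{Meng21}. These varieties and bundles have split forms over $\Q$, and we take the generic section.

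Let $d=20$. The forgetful map from pairs $(S,C)$, with $C\in|H|$, to $\mathcal M_{11}$ is birational \cite{Mu96}. It is defined over $\Q$, and the generic pair has no automorphisms. So it suffices to see that $\mathcal M_{11}$ is unirational over $\Q$. By Verra \cite{Ver}, a general curve of genus $11$ is linked by three cubics to a general curve of genus $9$ and degree $13$ in $\P^4$. The span of nine general points $x_i$ of the Lagrangian Grassmannian $LG(3,6)$ cuts out a general $9$-pointed curve of genus $9$, on which $\OO(x_1+\dots+x_8+5x_9)$ is a general line bundle of degree $13$. The choices of the points, of a basis of sections, and of three cubics form a rational variety over $\Q$.

For $d=26$ or $42$, the Fano variety of lines $F$ of a general cubic fourfold of discriminant $d$ is isomorphic to $S^{[2]}$, with $S$ general in $\KK_d$ \cite{Has}. In the usual basis $f,\delta$ of $\Pic(S^{[2]})$, with $f^2=d$ and $\delta^2=-2$, the Pl\"ucker class is $\gamma=2f-7\delta$ or $2f-9\delta$, respectively. Suppose that a $\Q$-generic such cubic is defined over $K$, and that the Galois group fixes $f$ and $\delta$. Then the Hilbert--Chow contraction descends to $K$, and the image of its exceptional divisor $\Delta=2\delta$ is a $K$-form $X$ of $S$.

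For $d=26$, Nuer \cite{Nuer} shows that the general cubic contains a blow-up of $\P^2$ in general points, embedded by a complete linear system of fixed type. The choices of the points, of a basis of the system, and of a cubic form a rational variety over $\Q$. Let $K$ be its function field. The only nontrivial isometry of $\Q f\oplus\Q\delta$ fixing $\gamma$ sends $\delta$ to $-\delta+\frac{14}{3}\gamma$, which is not integral. So the Galois action is trivial. The line bundle $4f=2\gamma+7\Delta$ induces $8H$ on $X$, while $\chi(H)=15$. Thus $H$ descends by Lemma~\ref{lem:descent}.

For $d=42$, Farkas and Verra \cite{FV} dominate the space of pairs consisting of a cubic and the scroll swept out by a fiber of $\Delta\to S$, as follows. Choose eight points $t_i$ on a cubic scroll in $\P^4$, a line $\ell$, and a hyperelliptic curve in a fixed linear system through the eight residual pairs cut on the scroll by the planes $\langle\ell,t_i\rangle$. Glue each pair to a node, and embed the nodal curve in $\P^5$ by the series residual to projection from $\ell$. Then join the hyperelliptic conjugate points, and choose a cubic containing the resulting scroll. All choices again form a rational variety over $\Q$. Over its function field, one fiber of $\Delta\to S$ is defined. Hence $f$ and $\delta$ are Galois invariant and $X$ has a rational point, so that $H$ descends.
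\end{proof}

\section{Degree 28 Case}\label{sec:28}

Let $\dim V=3$, and let $Y$ be the moduli space of stable Kronecker modules $V\otimes\C^3\to\C^2$. Meng \cite{Meng15} realizes the general K3 surface of degree $28$ in $Y$. We give a construction in $Y$ that is visibly defined over $\Q$, with a direct proof.

The sixfold $Y$ has $\Pic(Y)=\Z H$ and $K_Y=-3H$. It carries a universal module $V\otimes F\to E$, where $F$ and $E$ are globally generated of ranks $3$ and $2$ and determinant $H$, and $h^0(E)=8$. Writing $c=c_2(F)$, $e=c_3(F)$, $b=c_2(E)$, we have
\begin{gather*}
H^4c=27,\quad H^4b=18,\quad H^3e=5,\quad H^2c^2=14,\quad H^2bc=9,\quad H^2b^2=6,\\
Hce=3,\quad Hbe=2,\quad c^3=9,\quad bc^2=5,\quad b^2c=3,\quad b^3=2;
\end{gather*}
see \cite{BF,MM}. Fix a rational tensor $\phi\in V^*\otimes\C^2$ of rank two. The natural map
\[
F\otimes\C^2\longrightarrow E\otimes\bigl((V^*\otimes\C^2)/\phi\bigr)=E^{5}
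\]
is injective on each fiber, since a kernel element would give a destabilizing submodule of dimension $(2,1)$ or $(1,0)$. Its cokernel $W$ is a bundle of rank $4$ and determinant $3H$, generated by $H^0(E^5)$.

\begin{proposition}\label{prop:28}
The zero locus $S$ of a general section of $W$ from $H^0(E^5)$ is a general K3 surface of degree $28$. Thus Theorem~\ref{thm:family} holds for $d=28$.
\end{proposition}

\begin{proof}
We have $c_4(W)=5H^2b-2H^2c-4He+10b^2-10bc+3c^2$. On $S$ this gives $H^2=28$, $c_2(E)=9$, and $c_2(F)=12$. From
\[
[T_Y]=3[F^\vee\otimes E]-[F^\vee\otimes F]-[E^\vee\otimes E]+[\OO]
\]
we then get $c_2(T_S)=24$. The components of $S$ have trivial canonical class, and they are conjugate under monodromy because the universal zero locus is irreducible. So $S$ is a single K3 surface. The class $H$ is primitive because $28/4$ is odd, and $v(E)=(2,H,7)$, $v(F)=(3,H,5)$.

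We apply Lemma~\ref{lem:generic} to the generic $S$. As $c_2(E)\neq0$, the bundle $E$ has no trivial summand. It is geometrically stable, since a summand of degree $14$ would have odd square $14-9$. A decomposition $F=\OO\oplus F'$ would give a semistable $F'$ with determinant $H$ and $c_2=12$ that maps nontrivially to $E$, which is impossible. So $F$ is geometrically stable too.

A nonsplit extension $G$ of $E$ by $\OO$, of $F$ by $\OO$, or of $E$ by $F$ is stable over $K$, since a destabilizing subsheaf would split it. Its Mukai vector would be $(3,H,7)$, $(4,H,5)$, or $(5,2H,12)$, giving $\chi(G,G)=14$, $12$, or $8$. But Lemma~\ref{lem:generic} bounds $\dim\End(G)$ by $1$, $4$, or $1$, and $\chi(G,G)\le2\dim\End(G)$. By Serre duality, $E$, $F$, and $F^\vee\otimes E$ therefore have no higher cohomology on $S$.

Now $S$ lifts to the total space $\widehat Y$ of $F\otimes\C^2$. There it is the transverse zero locus of five sections of $E$ from the $14$-dimensional space $\Gamma=H^0(Y,E)\oplus(V\otimes\C^{2*})$. These five span the kernel of $\Gamma\to H^0(S,E)$. Indeed, as $E$ is simple, any further element of the kernel could be corrected to vanish to some order $k\ge2$ along $S$, while $\Hom(S^k(E^5),E)=0$ by semistability. So $\Gamma$ surjects onto $H^0(S,E)=\C^9$.

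Along any small deformation $S_t$ of $(S,H)$, the simple bundles $E,F$ deform. By the vanishing above, so do the maps $V\otimes F\to E$ and the two sections of $F$. Hence $S_t$ maps to $\widehat Y$, and the kernel of $\Gamma\to H^0(S_t,E)$ deforms our five sections. Since all tensors of rank two are equivalent to $\phi$, the surface $S_t$ belongs to our family.
\end{proof}

\section{Degree 32 Case}\label{sec:32}

Let $\Pic(S)=\Z H$ with $H^2=32$. The stable sheaves with Mukai vector $(2,H,8)$ are locally free and form a K3 surface $S'$. A universal twisted bundle gives an equivalence $\Phi\colon\Db(S)\to\Db(S',\alpha)$, see \cite{Mu87,Cal}. Put $E_x=\Phi(\OO_x)$, a twisted bundle of rank two.

If $v(u)=(r,aH,s_0)$, then $\Phi(u)$ has rank $2\rho$ with $\rho=4r+16a+s_0$, and
\[
\chi(u,u)=2r\rho-8y_0^2,\qquad y_0=\pm(r+2a).
\]
Looking at classes of rank zero, we find $\Pic(S')=\Z H'$ with $H'$ ample of degree $8$. We fix the sign so that $c_1(E_x^\vee\otimes\Phi(u))=2y_0H'$. Set $y=y_0+\rho$ and $s=r+8y_0+4\rho$. Then numerical classes of twisted sheaves are the triples $(\rho,y,s)\in\Z^3$ with even sum, slopes are measured by $y/\rho$, and
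\[
\chi\bigl((\rho,y,s),(\rho',y',s')\bigr)=\rho s'+\rho's-8yy'.
\]
Twisting by $H'$ sends $(\rho,y,s)$ to $(\rho,y+2\rho,s+16y+16\rho)$. Every stable twisted sheaf satisfies
\begin{equation}\label{eq:bound}
\rho s\le4y^2+1.
\end{equation}
As all ranks are even, every torsion free twisted sheaf with $\rho=1$ is stable. Those of class $(1,1,4)$ are exactly the $E_x$, since any other would be orthogonal to all $E_x$.

Every primitive class $u$ of positive rank with $\chi(u,u)\le2$ contains a Gieseker stable twisted sheaf \cite[Theorem~3.16]{Yos}. Let $G$ be one of class $(1,0,1)$. It is unique, and locally free by \eqref{eq:bound}. We have
\begin{equation}\label{eq:ext}
\Ext^1(E_x,G)=\Ext^1(G,E_x(-H'))=\Ext^1(E_x,E_{x'}(-H'))=0.
\end{equation}
Indeed, a nonsplit extension would be semistable of class $(2,1,5)$, $(2,-1,5)$, or $(2,0,8)$, and either it or one of its stable factors would violate \eqref{eq:bound}.

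Let $C\in|H'|$ be smooth, so of genus $5$. Since $\Br(C)=0$, we can regard twisted sheaves on $C$ as ordinary ones. A bundle $F$ of rank $n$ on $C$ has class $(0,n,\chi(G,F))$.

\begin{theorem}\label{thm:32}
The bundle $G|_C$ is stable, and $x\mapsto E_x|_C$ is a bijective morphism from $S$ onto
\[
B=\{F\text{ stable of rank }2:\ \det F\cong\det G|_C\otimes\omega_C,\ \dim\Hom(G|_C,F)\ge5\}.
\]
Every $F\in B$ has $\dim\Hom(G|_C,F)=5$.
\end{theorem}

\begin{proof}
The classes of $G|_C$ and $E_x|_C$ are $(0,2,-16)$ and $(0,2,0)$. A destabilizing quotient line bundle would have kernel in $G$ of class $(1,-1,s)$ with $s\ge9$, or kernel in $E_x$ of class $(1,0,s)$ with $s\ge4$. Both contradict \eqref{eq:bound}. By \eqref{eq:ext}, we have $\Hom(G,E_x|_C)=\Hom(G,E_x)=\C^5$ and $\Hom(E_x,E_{x'}|_C)=\Hom(E_x,E_{x'})$. Since $\det E_x=\det G\otimes H'$, we get an injection $S\to B$.

Let $F\in B$, and let $N$ be the kernel of the map $G^5\to F$ given by five independent homomorphisms. The image has class $(0,n,\sigma)$ with $n\in\{1,2\}$ and $\sigma\le0$, so $N$ is a bundle of class $(5,-n,5-\sigma)$. As $\Hom(G,N)=0$, each nonzero subsheaf of $N$ has $y<0$. Filter $N$ with stable factors of nonincreasing slope. Each factor has $y\le-1$, and $N$ itself violates \eqref{eq:bound}. So $n=2$, and there are exactly two factors $(\rho_i,-1,s_i)$, with
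\[
\rho_1\ge\rho_2,\quad\rho_1+\rho_2=5,\quad s_1+s_2=5-\sigma,\quad\rho_is_i\le5,\quad\rho_i+s_i\text{ odd}.
\]
The only solution is $\sigma=0$, with factors $(4,-1,1)$ and $(1,-1,4)$.

Let $E$ be the quotient of $G^5$ by the first factor. It has class $(1,1,4)$ and surjects onto $F$, and its torsion embeds in $F$. If the torsion had rank two on $C$, then $G^5$ would have a quotient of negative slope. If it had rank one, then $E$ would have a torsion free quotient $(1,0,s)$ with $s\ge4$, against \eqref{eq:bound}. Thus $E$ is torsion free, so $E\cong E_x$ for some $x$, and $F\cong E_x|_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family} for $d=32$]
Choose $(S,C)$ with field of moduli of transcendence degree $19+5=24$. Let $k\subset\C$ be an algebraically closed field of definition of the ruled surface $\P(G|_C)\to C$. Then $S$, the normalization of $B_{\rm red}$, is defined over $k$. So is the universal $\P^1$-bundle on $S\times C$, which determines the embedding $C\to S'$. Hence $k$ has transcendence degree at least $24$. Stable ruled surfaces of given parity over curves of genus $5$ form a geometrically irreducible moduli space of dimension $12+12$, so $\P(G|_C)$ is a $\Q$-generic point of it.

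This moduli space is dominated by a rational variety over $\Q$. Namely, choose three quadrics in $\P^4$ through a fixed rational point $o$, and on their intersection choose an extension of $\OO(jo)$ by $\OO$, for a fixed large $j$ of the right parity. Over the function field $K$ of this variety, the normalization $X$ of $B_{\rm red}$ is a form of $S$.

It remains to descend $H$. Let $\cF$ be the twisted universal bundle on $X\times C$. The twists cancel in the tensor product of $\cF_o$ with the dual of the rank five bundle $\Hom_C(G|_C,\cF)$, and the determinant of this product is an odd multiple of $H$. On the other hand, $c_2(\cF_o^\vee\otimes\cF_o)$ has degree $8$. Now apply Lemma~\ref{lem:descent}.
\end{proof}

\section{Degree 36 Case}\label{sec:36}

Let $C$ have genus $2$, let $o\in C$, and let $Y$ be the moduli space of stable rank three bundles with determinant $\OO(o)$. It is a Fano eightfold with $\Pic(Y)=\Z H$ and $K_Y=-2H$. Normalize the universal bundle $U$ so that $\det U_t=H$ for $t\in C$. Then $U_t$ is globally generated with $h^0(U_t)=9$, see \cite[\S1.2]{KM}. Following Kanemitsu and Mukai, let $S$ be the zero locus of a general section $(s_p,s_q)$ of $U_p\oplus U_q$. Such surfaces were shown to be K3 surfaces of degree $36$ in \cite{BBFM}. We need to know that they have $19$ moduli.

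\begin{lemma}\label{lem:simple}
Let $p,q$ be very general. Then $S$ is a K3 surface and each $U_t|_S$ is simple. Moreover, $\Hom_S(U_t,U_{t'})=0$ for all but finitely many pairs $t\ne t'$, and this includes the pairs $(p,q)$ and $(q,p)$.
\end{lemma}

\begin{proof}
Let $\fM$ be the stack of all rank three bundles with fixed determinant $\OO(o)$. Let $\cF$ be its universal bundle and $\cL=\det\RG(C,\cF)^{-1}$, so that $U_t=\cF_t\otimes\cL$. For $\cG=\OO$ or $\cG=\cF_t^\vee\otimes\cF_{t'}$, the Koszul resolution of $\cG|_S$ has terms
\[
\cH=\cG\otimes\Lambda^a\cF_p^\vee\otimes\Lambda^b\cF_q^\vee\otimes\cL^{-k},\qquad k=a+b.
\]
By Serre duality it is enough to compute their cohomology on $Y$ for $k\le3$.

We first compute on $\fM$. The stack of colength one inclusions $F'\subset F$ at a point of $C$ is a $\P^2$-bundle over $\fM$, and also over the analogous stack $\fM'$ of the $F'$. On the fibers of the second bundle, $\cL$ has degree $1$ and the line bundle $F/F'$ has degree $-1$. Using a point other than $p,q,t,t'$, we get $\RG(\fM,\cH)=0$ for $k=1,2$. For $k=3$ we get $\RG(\fM,\cH)=\RG(\fM',\cH')[-2]$ with $\cH'$ of the same form, so iteration again gives zero.

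For $k=0$ we use the point $t'$, so that $\cF_{t'}$ is the direct image of $F/F'$. If $t\neq t'$, this shows $\RG(\fM,\cF_t^\vee\otimes\cF_{t'})=0$. If $t=t'$, then $\cF_t^\vee\otimes F/F'$ is an extension of the relative cotangent bundle over $\fM'$ by $\OO$. So its cohomology is built from $\RG(\fM,\OO)$ and $\RG(\fM,\OO)[-1]$.

Next consider an unstable Harder--Narasimhan stratum, with slopes $\mu_1\ge\mu_2\ge\mu_3$ and normal bundle $\cN$. On its center, the stack of associated graded bundles, let a rational cocharacter act with weights $\lambda_i=\mu_i-\frac13$. We use Teleman's method \cite{Tel} in the following form; the borderline case is spelled out for quivers in \cite[\S2]{Meng21}. If all weights of $\cH\otimes\det\cN$ are at most zero, then the cohomology of $\cH$ supported on the stratum is, up to shift, the cohomology of the weight zero part on the center.

Here $\cL$ has weight $-|\lambda|^2$, and $\det\cN$ has weight
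\[
-\sum_{i<j}(\lambda_i-\lambda_j)(\lambda_i-\lambda_j+1)=-3|\lambda|^2-2(\lambda_1-\lambda_3).
\]
So the largest weight of $\cH\otimes\det\cN$ is at most
\[
-(3-k)|\lambda|^2-(\lambda_1-\lambda_3)+w_a+w_b,\qquad (w_0,w_1,w_2,w_3)=(0,-\lambda_3,\lambda_1,0),
\]
and is strictly smaller when $\cG=\OO$. This bound is negative except in two cases, where it is zero.

The first case is $a=b=1$ and $\mu=(\frac12,\frac12,0)$. Fixing the graded piece of rank one leaves the moduli space of rank two bundles with fixed odd determinant, an intersection of two quadrics. The weight zero part restricts there to the dual of the normalized universal bundle at $t'$. This is a spinor bundle with determinant $\OO(-1)$, which is acyclic \cite{BO}.

The second case is $\{a,b\}=\{1,2\}$. Choose a graded piece of rank one with extreme slope. Let $\eta\in\Pic^0(C)$ act on the center by twisting this piece by $\eta^{-2}$ and the others by $\eta$. By Riemann--Roch, $\cL^{-3}\otimes\det\cN$ is numerically trivial on the center. Hence the weight zero part restricts on each orbit to a sum of copies of one numerically trivial line bundle. Up to sign and a constant depending only on the stratum, its class is
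\[
2t+t'+D\quad\text{or}\quad t+2t'+D,\qquad D\in\{2p+q,\ p+2q\}.
\]
So the cohomology vanishes unless one of these classes lies in a certain countable subset of the surface $\Pic^6(C)$. For very general $p,q$, this happens for only countably many $(t,t')$, and never when $t=t'$ or $\{t,t'\}=\{p,q\}$.

Outside these pairs, $\RG(Y,\cH)=\RG(\fM,\cH)$ for $k\le3$. In particular, $\RG(\fM,\OO)=\C$. The Koszul complex now gives $\RG(S,\OO)=\C\oplus\C[-2]$ and the stated Hom spaces. The exceptional pairs form a countable constructible set, so there are finitely many.
\end{proof}

\begin{proposition}\label{prop:36}
The surfaces $(S,H)$ dominate $\KK_{36}$, and Theorem~\ref{thm:family} holds for $d=36$.
\end{proposition}

\begin{proof}
By the lemma, $\chi_S(U_t,U_t)=0$, so $\ch_2(\ad U_t)=-18$ on $S$. A reduced canonical divisor $t+t'$ of $C$ gives an exact sequence
\[
0\to\Omega_Y\to\ad U_t\oplus\ad U_{t'}\to T_Y\to0,
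\]
so also $\ch_2(T_Y)=-18$ on $S$. From $\ch_2(T_S)=-24$ we get $v(U_t)=(3,H,6)$ and $H^2=36$.

The data $(C,p,q,[s_p],[s_q])$ have $3+2+16=21$ moduli. Fix a general $(S,H)$ in the family. By the lemma, $t\mapsto U_t|_S$ maps $C$ birationally onto a curve in the symplectic surface of simple sheaves on $S$. The normal sheaf of this map, modulo torsion, embeds in $\omega_C$. So such maps move in families of dimension at most $2$, see \cite[Ch.~XXI]{ACG}.

The map determines the data up to finite ambiguity. Indeed, it determines $U|_{S\times C}$ up to twist, hence the embedding $S\subset Y$, and the normal bundle $N=U_p\oplus U_q$ then determines $p,q$. A section of $U_p$ that vanishes on $S$ differs from a multiple of $s_p$ by one that vanishes doubly, as $\Hom(N,U_p)=\C$. Such a section is zero, because $N$ and $U_p$ are semistable by Lemma~\ref{lem:generic}, so that $\Hom(S^kN,U_p)=0$ for $k\ge2$. The same applies to $s_q$. Thus the surfaces have $19$ moduli.

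In particular, the very general one has Picard rank one. If $H$ were not primitive, then $H=3H'$ with $\chi(H')=4$. By Lemma~\ref{lem:descent}, $H'$ would descend to the generic zero locus, contradicting Lemma~\ref{lem:generic}. Finally, the choices of three points $o,p,q$ in the affine plane, of a curve $y^2=f_6(x)$ through them, and of $s_p,s_q$ form a rational variety over $\Q$.
\end{proof}

\section{Degree 52 and 70 Cases}\label{sec:52}

Let $V=\C^m$ with $m\in\{4,5\}$. We use the following notation.
\[
\begin{array}{c|ccccc}
m&d&(r_1,r_2)&\G&\Lambda&n\\\hline
4&52&(3,5)&\Gr(1,V)&S^2V&9\\
5&70&(4,3)&\Gr(3,V)&\Lambda^3V&6
\end{array}
\]
Thus $\G\subset\P(\Lambda)=\P^9$. Let $Y$ be the moduli space of stable Kronecker modules $T\colon V\otimes A_1\to A_2$ with $\dim A_i=r_i$. It has dimension $m^2+11=n\dim\G$.

A module $T$ is a trilinear form of format $3\times4\times5$. The pairs of vectors in the first two factors that annihilate it form a linear section of $\P^2\times\P^3$ of codimension five. For general $T$ this consists of ten reduced points, and their monodromy is the full symmetric group by the uniform position theorem. Equivalently, there are ten points $u_i\in\P(A_1)$ at which $T(\cdot,u_i)\colon V\to A_2$ drops rank by one. Let $p_i=[e_i]\in\G\subset\P(\Lambda)$ be the kernel.

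\begin{lemma}\label{lem:basis}
For general $T$, the vectors $e_1,\dots,e_{10}$ form a basis of $\Lambda$.
\end{lemma}

\begin{proof}
For $m=4$, the $p_i$ form the degeneracy locus of a $3\times5$ matrix of linear forms. By the Eagon--Northcott resolution, they lie on no quadric.

For $m=5$, let $a_i\in A_2^*$ annihilate $T(V,u_i)$, and let $R_i\subset V$ be the two-dimensional kernel of $a_iT\colon V\to A_1^*$. If $j\neq i$, then $T(R_j,u_i)$ lies in the line $\ker a_i\cap\ker a_j$, so $R_j\cap p_i\neq0$. If $R_i\cap p_i\ne0$, then some $a'\notin\C a_i$ kills $T(R_i,u_i)$. Then $a'T(\cdot,u_i)+a_iT(\cdot,u')=0$ for some $u'$, contradicting reducedness. So the lines $\Lambda^2R_i\subset\Lambda^2V\cong\Lambda^*$ give a dual basis.
\end{proof}

Let $Y^\circ\subset Y$ be the open set where all this holds, and write $e_i^*$ for the dual basis. Define
\[
\cZ=\Bigl\{(T,[f])\in Y^\circ\times\P(S^2\Lambda):\ f=\sum\lambda_ie_i^2\text{ with all }\lambda_i\ne0\Bigr\},
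\]
and let $\varphi\colon\cZ\to\P(S^2\Lambda)$ be the projection. Everything is defined over $\Q$. The variety $\cZ$ is open in the projectivization of a rank ten vector bundle on $Y^\circ$, so it is unirational over $\Q$, of dimension $m^2+20$.

\begin{theorem}\label{thm:52}
The fiber of $\varphi$ through a $\Q$-generic point of $\cZ$ is smooth at that point, and the component containing the point is birational to a $\Q$-generic K3 surface of degree $d$.
\end{theorem}

We first map K3 surfaces into fibers of $\varphi$. We then show, by degenerating to a union of two rational surfaces, that these fibers have dimension two.

\begin{proposition}\label{prop:trace}
Let $\Pic(S)=\Z H$ with $H$ ample and $H^2=d$. Let $F_1,F_2$ be stable bundles with Mukai vectors $(3,H,9),(5,2H,21)$ if $m=4$, and $(4,H,9),(3,H,12)$ if $m=5$. Suppose that $\Hom(F_1,F_2)=V$, and that the open set $S^\circ$ where $T_x\colon V\otimes F_{1,x}\to F_{2,x}$ lies in $Y^\circ$ is nonempty. Then $x\mapsto T_x$ is injective on $S^\circ$, and there is a single $f$ such that $(T_x,[f])\in\cZ$ for all $x\in S^\circ$.
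\end{proposition}

\begin{proof}
Put $(F,F')=(F_2^\vee,F_1^\vee)$ if $m=4$, and $(F,F')=(F_1,F_2)$ if $m=5$. For $R\in\Gr(m-3,V)$, consider $F\otimes R\to F'$. Its image has rank at most three, and slope between those of $F$ and $F'$. This forces the cokernel to have finite length $\ell$. The kernel $U$ is a bundle with Mukai vector $(2,-H,12+\ell)$ or $(5,H,6+\ell)$.

The bundle $U$ is stable. This is clear for $m=4$. For $m=5$, a saturated destabilizing subsheaf would be $F\otimes R'$ for a line $R'\subset R$, and this does not lie in the kernel. Now $\chi(U,U)\le2$ gives $\ell\le1$, with $\chi(U,U)=0$ when $\ell=1$. The module $T_x$ determines subspaces $R$ whose cokernel is supported at $x$, so it determines $x$.

Let $\cA$ be the universal rank one quotient of $F'$, on a $\P^2$-bundle $P\to S$. Let $\cR$ be the tautological subbundle on $\Gr(m-3,V)$, and put $h=c_1(\cR^\vee)$. Let $Z\subset P\times\Gr(m-3,V)$ be the zero scheme of $F\otimes\cR\to\cA$, with projection $\pi\colon Z\to S$. Its expected dimension is two, and over $S^\circ$ it is the \'etale cover given by the ten points. On $S\times Z$ we have a sequence
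\[
0\to\cU\to F\boxtimes\cR\to F'\boxtimes\OO\to\cA_\Gamma\to0,
\]
where $\Gamma$ is the graph of $\pi$. It is exact, because the last three terms are flat over $Z$ and $\ell=1$ on each fiber. So $\cU$ is a family of stable bundles with Mukai vector $(2,-H,13)$ or $(5,H,7)$.

These bundles have a fine moduli space, which is a smooth surface. Fix one of them, $U_0$. On the moduli space, $\RHom(U_0,-)$ is a complex of rank zero supported at a single point, so its determinant is trivial. Pull this back to $Z$. In both cases $\chi(U_0,F)=3$, so the sequence gives
\begin{equation}\label{eq:relation}
(\rk U_0)\,\cA-\pi^*c_1(U_0)=3h\quad\text{in }\Pic(Z).
\end{equation}

The fibers of $\pi^{-1}(x)\to P_x=\P^2$ are Grassmannians. On them $h$ is torsion by \eqref{eq:relation}, so they are points. If this map were surjective, then $\pi^{-1}(x)_{\rm red}\cong\P^2$, and \eqref{eq:relation} would make $\rk U_0$ divisible by $3$. So the fibers of $\pi$ have dimension at most one, and $Z$ is a local complete intersection surface. Adjunction and \eqref{eq:relation} give
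\[
\omega_Z=(\rk U_0)\,\cA-\pi^*c_1(U_0)+(\rk F-m)h=
\begin{cases}4h&m=4,\\2h&m=5.\end{cases}
\]
The trace $H^0(Z,\omega_Z)\to H^0(S,\omega_S)=\C$ is therefore a linear form on quartics on $\P(V)$, or on quadrics on $\Gr(2,V)$. Evaluating at any $x\in S^\circ$ expresses it as a combination of the evaluations at the ten points of $\pi^{-1}(x)$, with nonzero coefficients. For $m=4$ this linear form is $f$. For $m=5$ it has the form $\sum\mu_i(e_i^*)^2$, and we take $f$ to be the inverse quadratic form.
\end{proof}

For the degeneration, start with $n$ general points $p_1,\dots,p_n\in\G$. Their span cuts $\G$ in an anticanonically embedded del Pezzo surface $\Sigma_0$: a quadric if $m=4$, and a quintic if $m=5$. Put
\[
J=\{1,\dots,n-1\},\qquad J'=\{n,\dots,10\}.
\]
The span of the $p_j$ with $j\in J$ cuts out an elliptic normal curve $E\subset\Sigma_0$. Write $L$ for its hyperplane bundle, of degree $n-1$, and $p_J=\sum_{j\in J}p_j$. Let $\Sigma$ be the blow-up of $\Sigma_0$ at $p_J$, with exceptional divisor $\varepsilon$, and view $E$ as an anticanonical curve on $\Sigma$. Let $D$ be the class $(2,1)$ on the quadric, or a conic class on the quintic, and put $M=\OO_\Sigma(D-\varepsilon)$.

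Let $\cQ$ be the universal quotient of $V$ on $\G$. Then $(\cP_1,\cP_2)=(\OO,\cQ)$ restricts to an exceptional pair on $\Sigma_0$ with $\RHom(\cP_1,\cP_2)=V$. Both $\cP_i^\vee(-D)$ are acyclic. This is immediate except for $\cQ^\vee(-D)$ on the quintic, where $\chi=h^0=0$ and $H^2$ is dual to $H^0(\cQ^\vee(D))$. A nonzero section of $\cQ^\vee(D)$ would make the lines of $\P(V^*)$ parametrized by a general conic in $|D|$ concurrent, and the plane of that conic would lie in $\Sigma_0$.

Hence $(\OO,M\otimes\cP_1,M\otimes\cP_2)$ is an exceptional triple on $\Sigma$, and Serre duality gives
\[
\RG(\Sigma,M\otimes\cP_i)=\RG(E,M\otimes\cP_i).
\]
On $E$ these two bundles are simple, so stable. Their degrees are $-2,-2$ if $m=4$, and $-3,-1$ if $m=5$. Left mutation through $\OO$ thus gives bundles
\begin{equation}\label{eq:mutation}
0\to M\otimes\cP_i\to F_i\to H^1(E,M\otimes\cP_i)\otimes\OO_\Sigma\to0
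\end{equation}
of ranks $r_i$. They form an exceptional pair with $\RHom(F_1,F_2)=V$.

\begin{lemma}\label{lem:rational}
The module $T_x$ of this pair at $x=p_n$ is a general point of $Y$, and $p_1,\dots,p_n$ are among its ten points. Any $n$ of the ten points give \'etale coordinates on $Y$ at $T_x$. As $x$ moves on $\Sigma$, for each $i\in J'$ the hyperplane $[e_i^*]$ is constant, while $p_i$ has nonzero derivative.
\end{lemma}

\begin{proof}
By \eqref{eq:mutation}, the line $u_n=M_x$ has $\ker T_x(\cdot,u_n)=p_n$. Also, $T_x$ has the constant quotient $\overline T\colon V\otimes H^1(E,M)\to H^1(E,M\otimes\cQ)$, which defines a hyperplane $h_M$ of $\P(\Lambda)$ as follows.

If $m=4$, then $h_M$ is the quadric $\det\overline T=0$. The kernel of $\overline T$ is $H^1(E,M(-1))$, so by the base point free pencil trick this quadric is swept out by the lines spanned by the divisors of $|M^{-1}|_E|$. If $m=5$, then $\overline T$ is dual to the unique inclusion $M|_E\subset\cQ^\vee|_E$. This is a plane cubic on the smooth elliptic quintic scroll in $\P(V^*)$, and $h_M$ is the Schubert hyperplane of lines meeting its plane.

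In both cases $h_M$ depends only on $M|_E$, and determines it up to finite ambiguity. Moving $p_J$ on $E$ moves $M|_E$, while only finitely many hyperplanes of these types contain $\Sigma_0$. So $p_n\notin h_M$. For $m=4$, this says that $\overline T(p_n,\cdot)$ is invertible. For $m=5$, it says that $\overline T$ restricts to a perfect pairing of $p_n$ with $H^1(E,M)$. In either case, linearizing the equations shows that $u_n$ gives a reduced isolated point of the linear section of $\P^2\times\P^3$.

We can also write
\[
F_{i,x}=\Bigl(\bigoplus_{j\le n}\cP_i(D)_{p_j}\Bigr)\Big/H^0(\Sigma_0,\cP_i(D)),
\]
which is symmetric in $p_1,\dots,p_n$. So each $p_j$ comes from an isolated point, and $T_x$ determines the $p_j$ up to finite ambiguity. The corresponding $u_1,\dots,u_n$ are in linearly general position, and $T_x$ is surjective. Hence the identity component of the automorphism group of $T_x$ consists of scalars. Our tensors therefore fill a set of dimension $n\dim\G+r_1^2+r_2^2-1=60$, so they are general. By monodromy, any $n$ of the ten points are \'etale coordinates. In particular, as $p_J$ is fixed when $x$ moves, each $p_i$ with $i\in J'$ has nonzero derivative.

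Finally, $h_M$ contains the nine points other than $p_n$, so $[e_n^*]=h_M$. For $m=4$ this is clear, and for $m=5$ it is the description of the dual basis in Lemma~\ref{lem:basis}. For $i>n$, the hyperplane $[e_i^*]$ is one of the finitely many of the above type that contain $\Sigma_0$.
\end{proof}

Take a second datum of the same kind, marked with primes, with the same curve $E$, and with $p'_J$ general subject to
\begin{equation}\label{eq:dss}
p_J+p_J'\in|2L|.
\end{equation}
For $m=4$ we take $\Sigma_0'=\Sigma_0$ and $D'=D$. For $m=5$ we take $p_6'$ general in $\G$.

\begin{lemma}\label{lem:smoothing}
The pairs $(F_1,F_2)$ and $(F_1',F_2')$, each twisted by a line bundle, glue compatibly with $V$ on a union $S_0=\Sigma\cup_E\Sigma'$. There is a deformation of $(S_0,F_1,F_2)$ containing a sequence of fibers $S_k\to S_0$ that are $\Q$-generic K3 surfaces of degree $d$ satisfying the hypotheses of Proposition~\ref{prop:trace}.
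\end{lemma}

\begin{proof}
The bundle $F_i|_E$ is the image of $(M\otimes\cP_i)|_E$ under the spherical twist along $\OO_E$, and $M'|_E$ differs from $M|_E$ by a line bundle of degree zero. So the two restricted pairs, with their maps from $V$, differ by an element of the identity component of the autoequivalence group of $\Db(E)$. Such an element is a translation $\tau$ followed by a twist \cite{Orl}.

Twist each pair by its line bundle $\det F_1^{a_1}\otimes\det F_2^{a_2}$, where $(a_1,a_2)=(-2,1)$ for $m=4$ and $(-1,1)$ for $m=5$. As $a_1r_1+a_2r_2=-1$, this cancels the twist on $E$, and the pairs glue along $\tau$. Put $H=\det F_2^{r_1}\otimes\det F_1^{-r_2}$. Then $\det F_1=H^{a_2}$, $\det F_2=H^{-a_1}$, and $\deg H|_E=m$. The sequence $0\to\omega_{\Sigma'}\to\OO_{S_0}\to\OO_\Sigma\to0$ and exceptionality give
\[
\RHom_{S_0}(F_1,F_2)=V,\qquad\RHom_{S_0}(F_i,F_i)=\C\oplus\C[-2].
\]

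By \eqref{eq:dss}, $S_0$ is d-semistable. By Friedman \cite[Theorem~5.10]{Fri}, its Kuranishi space has a smooth $20$-dimensional component whose fibers are K3 surfaces, except along a smooth divisor parametrizing the locally trivial d-semistable deformations. The locus where $H$ extends is cut out by one equation. It does not contain that divisor, because $\deg H|_E\ne0$ and so $H$ does not survive a change of $\tau$. We thus obtain a $19$-dimensional family of smoothings on which $H$ extends. The traceless obstruction spaces of the $F_i$ vanish, so the $F_i$ extend as simple rigid bundles, still with $\RHom(F_1,F_2)=V$.

Riemann--Roch gives $r_1r_2m=\frac12H^2+r_1^2+r_2^2$. So $H^2=d$, which forces $H$ to be primitive. By openness of versality the smoothings have $19$ moduli, so very general fibers are $\Q$-generic, with Picard group $\Z H$. On these the $F_i$ are stable, by Mukai's result in Section~\ref{sec:prereq} and coprimality. The class $H$ is ample because $\Hom(F_1,F_2)\neq0$. Finally, $S^\circ\ne\emptyset$ near $S_0$ by Lemma~\ref{lem:rational}.
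\end{proof}

\begin{proposition}\label{prop:rank}
Let $f_k$ be the form attached to $S_k$ by Proposition~\ref{prop:trace}, and let $x_k\in S_k$ tend to $x=p_n\in\Sigma$. For large $k$, the kernel of $d\varphi$ at $(T_{x_k},[f_k])$ has dimension at most two.
\end{proposition}

\begin{proof}
Near $T_x$ choose holomorphic lifts $e_i$, and write $de_i=\sum_j\omega_{ij}e_j$. Differentiating $f=\sum\lambda_ie_i^2$ identifies the kernel of $d\varphi$ with the subspace of the tangent space of $Y$ on which
\begin{equation}\label{eq:skew}
\lambda_i\omega_{ij}+\lambda_j\omega_{ji}=0\qquad(i\neq j).
\end{equation}
These equations hold on the tangent plane of $S_k$ at $x_k$. We determine their limit, passing to subsequences freely.

\emph{The limit of $f_k$.} Scale $f_k$ so that its coefficients $\lambda_i$ at $x_k$ tend to limits $\lambda_i^0$, not all zero. Let $i\in J'$. By Lemma~\ref{lem:rational}, on the tangent plane of $\Sigma$ we have $\omega_{ji}=0$ for all $j\ne i$, but $\omega_{ij}\neq0$ for some $j\ne i$. So $\lambda_i^0=0$. The form $f_k$ does not depend on the point of $S_k$, so we may argue equally with points tending to $p_n'\in\Sigma'$. Thus
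\[
\lim f_k=\sum_{j\in J}\lambda_j^0e_j^2\ \in\ \operatorname{span}\{(e_j')^2:j\in J\}.
\]
The map $e\mapsto e^2$ embeds $E$ by the complete system $|2L|$. Here every divisor of degree less than $2n-2$ is linearly independent, as is every divisor of degree $2n-2$ outside $|2L|$. Since $p_J$ and $p'_J$ are disjoint, $\lambda_j^0\ne0$ for all $j\in J$.

\emph{The limit of $f_k^{-1}$.} It follows that $f_k^{-1}=\sum\lambda_i^{-1}(e_i^*)^2$, suitably rescaled, tends to a nonzero form
\begin{equation}\label{eq:inverse}
\sum_{i\in J'}c_i(e_i^*)^2\ \in\ \operatorname{span}\{(e_i'^*)^2:i\in J'\}.
\end{equation}
After rescaling, the equations \eqref{eq:skew} therefore tend to
\begin{enumerate}
\item[(a)] $\omega_{ji}=0$ for $j\in J$ and $i\in J'$;
\item[(b)] $\lambda_j^0\omega_{jl}+\lambda_l^0\omega_{lj}=0$ for distinct $j,l\in J$;
\item[(c)] $c_l\omega_{il}+c_i\omega_{li}=0$ for distinct $i,l\in J'$.
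\end{enumerate}
It suffices to show that a solution $\delta$ of this system fixes $p_J$ and moves $p_n$ along $\Sigma_0$, because $p_1,\dots,p_n$ are \'etale coordinates.

By (a), $\delta p_j$ is tangent to $E$ for $j\in J$. By (b), $\sum_J\lambda_j^0e_j\,\delta e_j$ lies in the span of the $e_j^2$. As $p_J$ is general, $2p_J\notin|2L|$, so $2p_J$ is linearly independent. Hence $\delta p_j=0$ for all $j\in J$.

\emph{The case $m=4$.} Both $[e_{10}^*]$ and $[e_{10}'^*]$ are the quadric $\Sigma_0$, while $[e_9^*]=h_M$ and $[e_9'^*]=h_{M'}$ differ from $\Sigma_0$. Equality $h_M=h_{M'}$ would require $M'=M$ or $M'^{-1}=M(1)$ on $E$. The first fails as $p_J\not\sim p_J'$. By \eqref{eq:dss}, the second would make the two rulings of $\Sigma_0$ equivalent on $E$, which is false. So we have three distinct members of the pencil of quadrics through $E$. Their squares are independent, and \eqref{eq:inverse} gives $c_9=0\neq c_{10}$. Then (c) reads $e_{10}^*(\delta e_9)=0$, so $\delta p_9$ is tangent to $\Sigma_0$.

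\emph{The case $m=5$.} The Schubert hyperplanes containing $E$ form an elliptic normal quintic $E^*\subset\P(\Lambda^*)$. It contains $[e_i^*]$ and $[e_i'^*]$ for $i\in J'$. When $p_6'$ varies in $\G$, each $[e_i'^*]$ with $i>6$ moves, since it contains $p_6'$. By monodromy, so does $[e_6'^*]$. Hence these ten points of $E^*$ are distinct, and \eqref{eq:inverse} forces all $c_i\neq0$.

Moving $p_J$ on $E$ with $\Sigma_0$ fixed moves $[e_6^*]=h_M$, but no $[e_i^*]$ with $i>6$. So $2\sum_{J'}[e_i^*]$ is not a quadric section of $E^*$. Since $de_i^*=-\sum_l\omega_{li}e_l^*$, the argument used for $p_J$ now applies on $E^*$, with (c) in place of (b). It shows that $\delta$ fixes every $[e_i^*]$ with $i\in J'$. Thus $\delta$ fixes the span of $e_1,\dots,e_6$, and $\delta p_6$ is tangent to $\Sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:52}]
Let $S=S_k$ with $k$ large, and let $f$ be its form. For general $x\in S$, Propositions~\ref{prop:trace} and~\ref{prop:rank} show that $\varphi^{-1}[f]$ is a smooth surface at $\zeta=(T_x,[f])$, and that its component through $\zeta$ is birational to $S$. This remains true for any identification $\P\Hom(F_1,F_2)\cong\P(V)$. Choose $x$ and this identification generic over a field of definition of $S$. The data then have transcendence degree $19+2+(m^2-1)=\dim\cZ$.

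Let $k_0$ be the algebraic closure of $\Q(\zeta)$ in $\C$. The component through $\zeta$ is defined over $k_0$, and hence so are its minimal model $S$, the point $x$, and the rigid bundles $F_i$. The identification carries ten general points defined over $k_0$ to ten others. These have finite projective stabilizer, so the identification is defined over $k_0$ too. Thus $k_0$ has transcendence degree $\dim\cZ$, and $\zeta$ is $\Q$-generic. All $\Q$-generic points are conjugate under automorphisms of $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family} for $d=52,70$]
Let $K\supset\Q(\cZ)$ be finitely generated and purely transcendental over $\Q$. The tautological $K$-point of $\cZ$ is a smooth point of its fiber under $\varphi$, so the component through it is geometrically integral. By Theorem~\ref{thm:52}, the minimal model $X$ of this component is a form of a $\Q$-generic K3 surface of degree $d$. It has a $K$-point, so $H$ descends by Lemma~\ref{lem:descent}.
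\end{proof}

\section{Zariski density}\label{sec:density}

Theorem~\ref{thm:family} is now proved in all cases. We recall the specialization argument, cf.\ \cite{Ter,And}.

\begin{lemma}\label{lem:thin}
Let $B\subset\mathbb A^N_\Q$ be a dense open subset, and let $\mathcal X\to B$ be a family of polarized K3 surfaces whose generic fiber has geometric Picard rank one. Then $\mathcal X_b$ has geometric Picard rank one for all $b\in B(\Q)$ outside a thin set.
\end{lemma}

\begin{proof}
Let $\Pi$ be the image of the \'etale fundamental group of $B$ acting on $H^2$ of a geometric fiber, with coefficients in $\Q_\ell(1)$. It is a compact $\ell$-adic Lie group. By \cite[\S10.6]{Serre}, for $b$ outside a thin set the Galois representation of $\mathcal X_b$ has image all of $\Pi$. For such $b$, any geometric divisor class on $\mathcal X_b$ is fixed by an open subgroup of $\Pi$. So it has finite orbit under the topological monodromy. By Deligne's theorem of the fixed part, it stays of type $(1,1)$ under parallel transport. Transporting it to a $\Q$-generic fiber shows that it is a multiple of the polarization.
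\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Spread out the surface of Theorem~\ref{thm:family} to a family of primitively polarized K3 surfaces over a dense open subset $B\subset\mathbb A^N_\Q$. By Hilbert's irreducibility theorem, the complement in $B(\Q)$ of the thin set of Lemma~\ref{lem:thin} is Zariski dense in $B$. The classifying map $B\to\KK_d$ is dominant, so the image of this complement is Zariski dense in $\KK_d$. It consists of polarized K3 surfaces over $\Q$ of geometric Picard rank one.
\end{proof}

\end{document}
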